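# A Short Proof of the Correctness Criterion for Coalgebraic Product Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal inference asks how likely, or how costly, it is for a system to produce a trace that meets a requirement. It is usually carried out on a product of the two. Watanabe, Junges, Rot and Hasuo gave a coalgebraic criterion under which the product returns the right answer. Their proof expands three least fixed points into Kleene iterates and matches the iterates by induction.

We prove the criterion without comparing iterates. The only auxiliary fact is that a continuous endomap of an ω-cpo has *some* fixed point, which we prove in two lines and use once. On the side of the product, monotonicity suffices. The same argument gives the weaker variant of the criterion and a version for unbounded nondeterminism. The underlying technique is classical fixed-point induction.

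## 1 Introduction

Product constructions are a standard tool of quantitative verification. To find the probability that a Markov chain emits a word accepted by a deterministic automaton, one runs the two side by side and solves a reachability problem on pairs of states [3]. Similar reductions handle rewards, resource bounds and shortest paths.

Watanabe, Junges, Rot and Hasuo [13] treat these reductions uniformly. A system $c$ and a requirement $d$ are coalgebras, their semantics are least fixed points, and a distributive law $\lambda$ builds their product. The main result of that paper, the *correctness criterion* [13, Thm. 4.7], gives conditions on a query $q$ under which

$$[\![c\otimes_\lambda d]\!]=q\circ([\![c]\!]\times[\![d]\!]).\tag{1}$$

*From iterates to invariants.* The proof in [13, App. B.1] writes each semantics in (1) as a join of approximants. It moves $q$ through the joins and proves by induction that the two sides agree at every stage. We keep the diagram chase from its induction step and remove the surrounding comparison. The chase shows that the right side of (1) is a fixed point, and one invariant set shows that it is the least.

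| | Proof in [13] | Proof in §4 |
|---|---|---|
| Use of the three semantics | each expanded into iterates | their definition only |
| Auxiliary fact | Kleene's formula, three times | existence of a fixed point, once |
| Induction outside that fact | matching the iterates | none |
| Domain of the product | ω-cpo | poset with $\bot$ |
| Transformer of the product | ω-continuous | monotone |

*Extent of the simplification.* The original proof is already short, so the gain is modest. One can shorten it on the page by citing the fusion rule for least fixed points, but that rule is a special case of the criterion (§6) and contains all its order-theoretic work. We do not cite it. Ours is the simplest complete proof of the criterion that we know. However, its order-theoretic half follows a textbook pattern (§7), and we do not claim an improvement on the best proofs of fusion itself.

*Contributions.* We give

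- a self-contained proof of the criterion under fewer hypotheses, which also yields its weaker variant (§4);
- a version for transformers that are not continuous, by the same argument (§5); and
- examples showing why the remaining conditions on $q$ and the transformers are needed (§6).

*Notation.* Products and function spaces of posets are ordered pointwise. An *ω-cpo* is a poset with a least element $\bot$ and joins of all increasing sequences (*ω-chains*). A map $f$ from an ω-cpo to a poset is *ω-continuous* if $f(\bigvee_n t_n)$ is the join of the $f(t_n)$ for every ω-chain $(t_n)$. Such a map is monotone, as the chain $s\le t\le t\le\cdots$ shows. Functors are endofunctors on sets.

## 2 Overview

Consider a Markov chain with two states, both labelled $a$. From the first state it stops with probability $1/4$, stays with probability $1/2$, and moves to the second with probability $1/4$. The second state loops forever. The requirement, given by a two-state automaton, is that the trace has odd length. The trace $a^k$ has probability $2^{-k-1}$, so the answer to the query is $1/3$.

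The product has four states, whose probabilities of acceptance satisfy

$$p_0=\tfrac14+\tfrac12p_1+\tfrac14t_1,\qquad p_1=\tfrac12p_0+\tfrac14t_0,\qquad t_0=t_1,\qquad t_1=t_0 .$$

There is one solution for each $t_0\in[0,1]$, and it has $p_0=\frac13+\frac{t_0}{2}$. Correctness therefore involves two claims: the answers to the query solve the equations, and they lie below every other solution $w$.

The first claim is a one-step calculation. For the second, consider *candidate* semantics, which assign a subdistribution $u(x)$ of traces to each state of the chain and a language $v(y)$ to each state of the automaton. Call a candidate *bounded* if $u(x)$ gives $v(y)$ mass at most $w(x,y)$, for all $x$ and $y$.

The empty candidate is bounded. Boundedness is preserved by increasing limits, and by unfolding the chain and the automaton one step. Hence some bounded candidate is unchanged by unfolding. The true semantics is the least candidate unchanged by unfolding, so it is bounded too.

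> To bound the answer to a query by a solution of the product, it suffices to find any fixed point of the two factors among the bounded candidates.

## 3 Coalgebraic Inference

The definitions in this section and the next come from [13].

**Definition 3.1 (semantic structure, semantics).** A *semantic structure* for a functor $F$ consists of a poset $\Omega$ with a least element and a map $\tau\colon F(\Omega)\to\Omega$. A coalgebra $c\colon X\to F(X)$ has the *predicate transformer*

$$\Phi_c\colon\Omega^X\to\Omega^X,\qquad \Phi_c(u)=\tau\circ F(u)\circ c .$$

Its *semantics* $[\![c]\!]$ is the least fixed point of $\Phi_c$, when there is one.

The *standing assumptions* of [13] are that every $\Omega$ is an ω-cpo and every transformer is ω-continuous. They ensure that the semantics is defined (Appendix A.1). We state them explicitly where we need them.

**Definition 3.2 (query).** Fix a functor $F_S$ for systems and a functor $F_R$ for requirements, with semantic structures $(\Omega_S,\tau_S)$ and $(\Omega_R,\tau_R)$. A *query* is a map $q\colon\Omega_S\times\Omega_R\to\Omega$. *Inference* for $c\colon X\to F_S(X)$ and $d\colon Y\to F_R(Y)$ is the computation of $q\circ([\![c]\!]\times[\![d]\!])$.

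Our one auxiliary fact is the existence half of Kleene's theorem.

**Lemma 3.3.** *Every ω-continuous endomap $f$ of an ω-cpo has a fixed point.*

*Proof.* Applying the monotone map $f^n$ to $\bot\le f(\bot)$ shows that $(f^n(\bot))_n$ is an ω-chain. Its join $z$ satisfies $f(z)=\bigvee_n f^{n+1}(\bot)=z$. ∎

## 4 Product Constructions and Their Correctness

### 4.1 Coalgebraic Product

Fix a third functor $F$ for products, with a semantic structure $(\Omega,\tau)$ on the codomain of $q$. In [13] these data carry the subscript $S\otimes R$.

**Definition 4.1 (distributive law, product).** A *distributive law* is a family of maps $\lambda_{X,Y}\colon F_S(X)\times F_R(Y)\to F(X\times Y)$ that is natural:

$$F(u\times v)\circ\lambda_{X,Y}=\lambda_{X',Y'}\circ(F_S(u)\times F_R(v))$$

for all $u\colon X\to X'$ and $v\colon Y\to Y'$. The *product* of $c$ and $d$ is the coalgebra $c\otimes_\lambda d=\lambda_{X,Y}\circ(c\times d)$. The construction is *correct* for $q$ if (1) holds for all $c$ and $d$.

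### 4.2 The Correctness Criterion

**Theorem 4.2 (correctness criterion).** *Let $\Omega_S$ and $\Omega_R$ be ω-cpos, and suppose that*

- *(i) $q(\bot,\bot)=\bot$;*
- *(ii) $q$ is ω-continuous;*
- *(iii) $q\circ(\tau_S\times\tau_R)=\tau\circ F(q)\circ\lambda_{\Omega_S,\Omega_R}$.*

*Let $c\colon X\to F_S(X)$ and $d\colon Y\to F_R(Y)$ be coalgebras such that $\Phi_c$ and $\Phi_d$ are ω-continuous and $\Phi_{c\otimes_\lambda d}$ is monotone. Then $[\![c\otimes_\lambda d]\!]$ exists and (1) holds.*

Under the standing assumptions, every pair $c,d$ qualifies. The theorem therefore contains [13, Thm. 4.7] in full.

*Proof.* Let $D$ be the ω-cpo $\Omega_S^X\times\Omega_R^Y$, and put

$$\Phi=\Phi_c\times\Phi_d,\qquad \Psi=\Phi_{c\otimes_\lambda d},\qquad Q(u,v)=q\circ(u\times v).$$

The map $\Phi\colon D\to D$ is ω-continuous, and its least fixed point is $m=([\![c]\!],[\![d]\!])$. Since orders are pointwise, (i) and (ii) show that $Q\colon D\to\Omega^{X\times Y}$ preserves $\bot$ and is ω-continuous. Functoriality, naturality and (iii), in that order, give

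$$\begin{aligned}
\Psi(Q(u,v))&=\tau\circ F(q)\circ F(u\times v)\circ\lambda_{X,Y}\circ(c\times d)\\
&=\tau\circ F(q)\circ\lambda_{\Omega_S,\Omega_R}\circ(F_S(u)\times F_R(v))\circ(c\times d)\\
&=q\circ(\tau_S\times\tau_R)\circ(F_S(u)\times F_R(v))\circ(c\times d)\\
&=Q(\Phi(u,v)).
\end{aligned}\tag{2}$$

In particular, $Q(m)$ is a fixed point of $\Psi$. Let $w$ be any fixed point of $\Psi$, and set

$$P=\{z\in D\mid Q(z)\le w\}.$$

By the two properties of $Q$, this set contains $\bot$ and is closed under joins of ω-chains. It is also closed under $\Phi$, because $z\in P$ implies

$$Q(\Phi(z))=\Psi(Q(z))\le\Psi(w)=w .$$

Thus $\Phi$ restricts to an ω-continuous endomap of the ω-cpo $P$, and Lemma 3.3 gives a fixed point $z\in P$. Then $m\le z$, so $Q(m)\le Q(z)\le w$. Hence $Q(m)$ is the least fixed point of $\Psi$, which is (1). ∎

For systems that never terminate, [13] uses a variant in which (iii) is required only along the iterates.

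**Proposition 4.3 (weaker criterion [13, Prop. 4.9]).** *Make the standing assumptions, and assume (i) and (ii). Suppose that for all $c$, $d$ and $k\in\mathbb N$, the two sides of (iii) agree after precomposition with $F_S(\Phi_c^k(\bot))\times F_R(\Phi_d^k(\bot))$. Then the product construction is correct for $q$.*

It suffices to run the proof above on a smaller ω-cpo than $D$; see Appendix A.2.

## 5 Case Study I: Unbounded Nondeterminism

Continuity of $\Phi_c$ and $\Phi_d$ served only to produce fixed points, so another existence theorem can replace it. A *dcpo* is here a poset with $\bot$ and joins of all nonempty directed subsets. In this section only, we use the known theorem that *every monotone endomap of a dcpo has a least fixed point* (see [11], or [7, Ch. 8] for Pataraia's proof).

**Proposition 5.1.** *Let $\Omega_S$ and $\Omega_R$ be dcpos, and let $q$ satisfy (i) and (iii) and preserve directed joins. If $\Phi_c$, $\Phi_d$ and $\Phi_{c\otimes_\lambda d}$ are monotone, then all three semantics exist and (1) holds.*

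*Proof.* The quoted theorem provides $[\![c]\!]$ and $[\![d]\!]$. In the proof of Theorem 4.2, $Q$ now preserves directed joins, so $P$ is a dcpo. Use the quoted theorem in place of Lemma 3.3. ∎

**Example 5.2 (termination).** Let all three functors be the powerset functor, with $\lambda(U,V)=U\times V$. Let all three domains be $\{\bot<\top\}$, with the modality $U\mapsto\bigwedge U$. The transformers are monotone, and a state has semantics $\top$ exactly when no infinite run starts there.

Take $q(s,r)=s\vee r$. This query preserves $\bot$ and directed joins, and (iii) is the Boolean identity

$$\Big(\bigwedge U\Big)\vee\Big(\bigwedge V\Big)=\bigwedge_{(s,r)\in U\times V}(s\vee r).$$

Proposition 5.1 then says that a synchronous product terminates exactly when one of its factors does.

Now let $c$ have states $\mathbb N\cup\{*\}$, with transitions $n+1\to n$ and $*\to n$ for every $n$. Then $[\![c]\!](*)=\top$, although $\Phi_c^k(\bot)(*)=\bot$ for all $k$. The expansion into Kleene iterates fails here, while the argument of §4 still applies.

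## 6 Case Study II: One-State Coalgebras

Let the three functors and $\lambda$ be identities, and let $X$, $Y$ and $\Omega_R$ be singletons. Write $f=\tau_S$, $g=\tau$ and $h=q(-,\bot)$, and let $\mu$ denote least fixed points. Condition (iii) becomes $h\circ f=g\circ h$, and (1) becomes

$$h(\mu f)=\mu g .$$

This is the fusion rule for an arbitrary ω-continuous $h$ that preserves $\bot$. Every proof of the criterion therefore proves fusion as well. The same instance shows the limits of Theorem 4.2.

**Proposition 6.1.** *Each of the following changes makes Theorem 4.2 false, even when all three semantics exist:*

- *(a) omitting (i);*
- *(b) asking only that $q$ be monotone in (ii);*
- *(c) asking only that $\Phi_c$ be monotone;*
- *(d) omitting monotonicity of $\Phi_{c\otimes_\lambda d}$.*

The counterexamples are in Appendix A.3.

## 7 Related Work

We discuss product constructions first, and then the fixed-point techniques on which the proof rests.

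*Coalgebraic products.* The framework, both criteria and the calculation (2) are due to Watanabe et al. [13]. Kori and Watanabe [9] quote the criterion and show that no product Markov chain of a Markov chain and a nondeterministic automaton satisfies it for the acceptance-probability query. The work [14] develops a denotational product for effectful higher-order programs. We know of no other written proof of the criterion.

*Fusion and fixed-point induction.* The rule in §6 is also known as Plotkin's axiom or the transfer lemma; see [2, 5, 12], and [8] for a mechanisation. Its form for monotone maps, used by Apt and Plotkin [2], is the order-theoretic content of Proposition 5.1.

Our use of $P$ is an instance of Scott's fixed-point induction. Proving one inequality by leastness and the other by such an induction is a standard pattern; see [15, Ch. 10] for these techniques. Because $P$ is downward closed, any fixed point in it will do, and this is why Lemma 3.3 suffices. The alternative of matching approximants appears, for example, in the treatment of least solutions by Adámek, Milius and Velebil [1, Prop. 3.5]. Batz et al. [4] avoid indices in a different way, through an algebra of sequences over complete lattices.

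*Adjunctions.* Galois connections transfer least fixed points without iteration [6], and Kori, Watanabe and Rot [10] use adjunctions to relate different semantics of one system. This route does not give the criterion, since a query need not be a left adjoint. For instance, the probabilistic query $q(\nu,L)=\nu(L)$ vanishes at $(\nu,\emptyset)$ and at $(0,L)$, but in general not at their join. The set $P$ stands in for the value at $w$ of the missing right adjoint.

## 8 Conclusion and Future Work

The correctness criterion follows from one commuting square and one invariant set. The product is never iterated, so its domain need not be complete and its transformer need not be continuous.

*Future work.* Requirements given by ω-regular languages involve nested least and greatest fixed points. It would be useful to know which queries admit a similar invariant at each level of nesting.

## A Omitted Proofs

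### A.1 The Semantics Is Defined

The statement of the criterion presupposes that $[\![c]\!]$ and $[\![d]\!]$ exist, and we recall the usual reason. Let $f$ and $z$ be as in Lemma 3.3, and let $w$ be a fixed point of $f$. Then $f^n(\bot)\le f^n(w)=w$ for all $n$, so $z\le w$. Thus an ω-continuous transformer on the ω-cpo $\Omega^X$ has a least fixed point.

### A.2 Proof of Proposition 4.3

Use the notation from the proof of Theorem 4.2, and set

$$D'=\{z\in D\mid z\le m\ \text{ and }\ \Psi(Q(\Phi^k(z)))=Q(\Phi^{k+1}(z))\text{ for all }k\in\mathbb N\}.$$

The calculation (2) uses (iii) only after precomposition with $F_S(u)\times F_R(v)$. By hypothesis it is therefore valid at each $(u,v)=\Phi^k(\bot)$, so $\bot\in D'$.

The set $D'$ is closed under $\Phi$, because $\Phi$ is monotone and fixes $m$, and the equations for $\Phi(z)$ are among those for $z$. It is closed under joins of ω-chains, because both sides of each equation are ω-continuous in $z$.

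By Lemma 3.3, $D'$ contains a fixed point of $\Phi$. This point lies below $m$ and so equals $m$. Finally, (2) holds throughout $D'$, by the case $k=0$. The proof of Theorem 4.2 after (2) now applies with $D'$ in place of $D$. ∎

### A.3 Proof of Proposition 6.1

We use the instance of §6, with all sets in their usual order. On an ordinal $\alpha+1$, let $\mathrm{succ}$ send each $\beta<\alpha$ to $\beta+1$ and fix $\alpha$. This map is monotone, and $\alpha$ is its only fixed point.

| | $\Omega_S$ and $f$ | $\Omega$ and $g$ | $h$ | $h(\mu f)$ | $\mu g$ |
|---|---|---|---|---|---|
| (a) | $\{0,1\}$, identity | $\{0,1\}$, identity | constant $1$ | $1$ | $0$ |
| (b) | $\omega+1$, $\mathrm{succ}$ | $\{0,1\}$, identity | $1$ at $\omega$, else $0$ | $1$ | $0$ |
| (c) | $\omega_1+1$, $\mathrm{succ}$ | $\{0,1\}$, identity | $1$ at $\omega_1$, else $0$ | $1$ | $0$ |
| (d) | $\{0,2\}$, constant $2$ | $\{0,1,2\}$, $g(1)=1$, $g(0)=g(2)=2$ | inclusion | $2$ | $1$ |

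In each row $h\circ f=g\circ h$, and every hypothesis holds except the one changed. In row (c), $h$ is ω-continuous because a countable join of countable ordinals is countable. The last two columns differ in every row, so (1) fails. ∎
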